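\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{sett}[thm]{Setup}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\defi}{\operatorname{def}}

\title{A Nonabelian Counting Theorem for Sparse Random Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count homomorphisms from the fundamental group of the Linial--Meshulam complex $Y_2(n,c/n)$ to a finite group $G$, abelian or not. With high probability there are at most $|G|^{b_1+o(n^2)}$ of them, where $b_1$ is the first real Betti number, simultaneously for all $G$ of order at most $n^{1/7}$. The bound is attained for every $c$ above the homology threshold, and for every $c$ once $o(n^2)$ faces are deleted. The proof is an entropy inequality which uses only cancellation in $G$. As an application, we determine asymptotically the mod $p$ first Betti number of every cover of small degree.
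\end{abstract}
\maketitle

\section{Introduction}

\subsection{Counting theorems for a random fundamental group}
The random complex $Y=Y_2(n,c/n)$ has $n$ vertices, all $N=\binom n2$ edges, and each triangle as a face independently with probability $c/n$. Let $t$ be the smallest positive solution of $t=e^{-c(1-t)^2}$, and put
\[
f(c)=t+ct(1-t)^2-\frac c3\bigl(1-(1-t)^3\bigr),\qquad
B(c)=\max\Bigl\{1-\frac c3,\ f(c)\Bigr\}.
\]
By the theorem of Linial and Peled \cite{LP} and Euler's formula,
\begin{equation}\label{LP}
\dim H_1(Y;{\mathbb R})/N\longrightarrow B(c)\quad\text{in probability.}
\end{equation}
We have $B(c)=f(c)$ unless $\gamma\le c<c^*$, where $\gamma\approx2.455$ is the threshold for collapsibility and $c^*\approx2.754$ is the threshold for real second homology.

A free group of rank $r$ has $|G|^r$ homomorphisms to $G$. For $c>c^*$ the group $\pi_1(Y)$ is not free \cite{New}. We show that, to leading exponential order, its homomorphisms to finite groups are nevertheless counted by the same formula, with the real Betti number in place of the rank. We write \emph{w.h.p.} for ``with probability tending to $1$ as $n\to\infty$''.

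\begin{thm}[Counting homomorphisms]\label{count}
Fix $c>0$ and $\epsilon>0$.

{\rm (i)} There is $\delta>0$ such that w.h.p.
\[
|\Hom(\pi_1(Y'),G)|\le |G|^{(B(c)+\epsilon)N}
\]
for all groups $G$ with $|G|\le n^{1/7}$ and all complexes $Y'$ obtained from $Y$ by deleting at most $\delta N$ faces, including $Y'=Y$.

{\rm (ii)} If $c\notin[\gamma,c^*)$, then w.h.p.
\begin{equation}\label{lower}
|\Hom(\pi_1(Y),G)|\ge |G|^{(B(c)-\epsilon)N}
\end{equation}
for all finite groups $G$. For every $c$, w.h.p.\ this holds for all finite groups built from the trivial group by repeated split extensions with abelian kernel.

{\rm (iii)} For every $c$ and every fixed finite group $G$, w.h.p.\ one can delete at most $\epsilon N$ faces from $Y$ so that the resulting complex satisfies \eqref{lower}.
\end{thm}

Thus the growth rate of $|\Hom(\pi_1(Y),G)|$ is determined for every finite group when $c\ge c^*$. In the window $[\gamma,c^*)$ it is determined for dihedral groups and $S_4$, for example. For a general group in that window, our lower bound needs the deletions in (iii).

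Applied to wreath products, Theorem \ref{count} controls all of the exponentially many covers of $Y$ at once.

\begin{cor}[Homology of covers]\label{covers}
Fix $c>0$, $\epsilon>0$ and a prime $p$. There is $\delta>0$ such that w.h.p.\ every $k$-sheeted cover $\widetilde Y$ of $Y$ with $k\le\delta\log n/\log\log n$ satisfies
\[
\bigl|\dim H_1(\widetilde Y;{\mathbb F}_p)-kB(c)N\bigr|\le\epsilon kN .
\]
\end{cor}

\subsection{Earlier work on random complexes}
Linial and Meshulam \cite{LM} and Meshulam and Wallach \cite{MW} showed that first cohomology with coefficients in a fixed finite abelian group vanishes at face probability $2\log n/n$. Meshulam \cite{Mes} treated nonabelian coefficients at the same scale: at face probability $C\log n/n$, for a suitable $C$, the fundamental group has no nontrivial quotient of order below a given power of $n$. The group itself survives until about $n^{-1/2}$ \cite{BHK}.

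At face probability $c/n$, the collapsibility threshold was found in \cite{ALLM,AL16}. Aronshtam and Linial \cite{AL15} gave a lower bound on homology over any field, and Linial and Peled \cite{LP} proved it sharp over ${\mathbb R}$. Their proof is spectral, and they left other coefficients open. Newman \cite{New} showed that $\pi_1(Y)$ is free for $c<\gamma$ and is not free for $c>c^*$. M\'esz\'aros \cite{Mesz} used graph limits to count cocycles with finite abelian coefficients in determinantal and $1$-out complexes. To our knowledge, for $c\ge\gamma$ the growth rate in Theorem \ref{count} was not known for any nonabelian group.

There is a parallel theory of sparse random matrices whose supports have no geometric constraint. Lelarge \cite{Lel} bounded the rank by a matching number, and Coja-Oghlan, Erg\"ur, Gao, Hetterich and Rolvien \cite{CEGHR} proved the bound sharp over every field.

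\subsection{How our argument differs}
The proofs in \cite{LP} and \cite{CEGHR} have the following outline.
\\
(i) Write the solution set as the kernel of a matrix.
\\
(ii) Study the kernel through a spectral measure, or through the coordinates which vanish on it.
\\
(iii) Solve the resulting recursion on a random tree.

For nonabelian $G$, step (i) is already unavailable. We proceed as follows.
\\
(i$'$) Match faces to edges, nearly optimally, by a local rule.
\\
(ii$'$) Describe the complex and a random solution \emph{together}, using $\log|G|$ extra nats for each unmatched edge and none for a matched edge.

The saving in (ii$'$) arises because two values on a face determine the third. The description first gives the value and the local type of every edge, and only then the faces. The cost of the value on a matched edge is recovered when its face is specified. This needs the three edges of a typical triangle to be nearly independent, which can fail for coboundaries. We restore independence by conditioning on the edges at a small sample of vertices.

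Several ingredients are borrowed. Bounding entropy through neighbourhood types follows Bordenave and Caputo \cite{BC} and Backhausz and Szegedy \cite{BS}, who work in configuration models. Lemma \ref{pin} is the lowest level of Ishigami's regularization by random vertex samples \cite{Ish}; compare \cite{Mon,RT}. Lemma \ref{luria} is a weighted form of the random-order bound of Linial and Luria \cite{LL,Lur}. Local approximation of matchings goes back to \cite{NO,EL}, and the passage from a planted model to the original one follows \cite{AC}.

\section{Statement of the Main Theorem}

Logarithms are natural, and $H$ denotes Shannon entropy.

\begin{sett}
We fix $c>0$ and write $B=B(c)$. A {\bf complex} $X$ is a $2$-complex on $[n]$ containing all $N$ edges. Its number of faces is $|X|$, and $\deg(e)$ is the number of faces containing the edge $e$. A {\bf flag} is a pair $(e,f)$ of an edge and a face containing it. The flags form the bipartite {\bf incidence graph} of $X$, whose matching number is $\nu(X)$. Put $\mu=\frac cn\binom n3=cN/3+O(n)$. Then
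\begin{equation}\label{HY}
H(Y)=\mu\log(n/c)+\mu+O(n).
\end{equation}
\end{sett}

\begin{df}[Cochains]
Let $G$ be a group of order $q$. A {\bf cochain} $\sigma$ assigns an element $\sigma_{xy}\in G$ to each edge $x<y$. A triangle $x<y<z$ is {\bf flat} if $\sigma_{xy}\sigma_{yz}=\sigma_{xz}$. Let $U(X,\sigma)$ be the number of faces of $X$ which are not flat, and let $Z(X,G)$ be the number of cochains with $U(X,\sigma)=0$.
\end{df}

The edges at one vertex form a spanning tree, so
\begin{equation}\label{gauge}
Z(X,G)=q^{n-1}\,|\Hom(\pi_1(X),G)|.
\end{equation}

\begin{df}[Poissonian complexes]
The {\bf Poisson tree} has an edge as its root. The root has a Poisson$(c)$ number of faces as children. Each of these has two edges as children, and they are the roots of independent copies of the tree. A sequence $X=X_n$ of random complexes is {\bf Poissonian} if:
\\
(P1) $\Ex|X|=\mu$;
\\
(P2) $\sup_n\max_e\Ex\deg(e)^r<\infty$ for every $r$;
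\\
(P3) the incidence graph, rooted at the three edges of an independent uniform triangle of $K_n$, converges locally in distribution to three independent Poisson trees.
\end{df}

\begin{example}\label{planted}
The complex $Y$ is Poissonian. So is the following {\bf planted complex} $Y^*$, for fixed $G$. Choose a uniform cochain $\sigma$, and make each flat triangle a face independently with probability $qc/n$.

In both models every degree has law ${\rm Bin}(n-2,c/n)$, which gives (P1) and (P2). For (P3), explore the three neighbourhoods face by face. In the planted model, first condition on $\sigma$; w.h.p.\ every edge lies in $(1+o(1))n/q$ flat triangles. In both models each triangle is present with probability $O(1/n)$. Hence, to any fixed depth, w.h.p.\ each new face brings a new vertex, and the numbers of new faces are asymptotically independent Poisson$(c)$ variables.
\end{example}

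\begin{thm}[Main Theorem]\label{main}
Let $X$ be Poissonian, let $G$ be a group of order $q$ with $2\le q\le n^{1/7}$, and let $\log q\le\beta\le\infty$. For every random cochain $\sigma$, jointly distributed with $X$ in any way,
\[
H(X,\sigma)-\beta\,\Ex U(X,\sigma)\le H(Y)+(B+o(1))N\log q+cqe^{-\beta}N .
\]
The term $o(1)$ does not depend on $G$, $\beta$ or $\sigma$.
\end{thm}

When $\beta=\infty$, we assume $U(X,\sigma)=0$ and omit the two terms involving $\beta$. For finite $\beta$, put $Z_\beta(X,G)=\sum_\sigma e^{-\beta U(X,\sigma)}$. Take $X=Y$ and, given $Y$, choose $\sigma$ with probability proportional to $e^{-\beta U(Y,\sigma)}$. Then $H(\sigma\mid Y)-\beta\Ex U=\Ex\log Z_\beta$, and we obtain the following.

\begin{cor}\label{free}
For $2\le q\le n^{1/7}$ and $\log q\le\beta<\infty$,
\[
\Ex\log Z_\beta(Y,G)\le(B+o(1))N\log q+cqe^{-\beta}N .
\]
\end{cor}

\section{Proof of the Main Theorem}

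\subsection{Three lemmas and their proofs}

\begin{df}[Types]
Fix integers $\Delta\ge3$ and $\ell\ge1$. For a multiset $L$, let $\Psi(L)=L$ if $|L|<\Delta$, and let $\Psi(L)$ be a special symbol $*$ otherwise. For each flag $(e,f)$, with $e',e''$ the other edges of $f$, put $b_0(e,f)=\emptyset$ and define recursively
\[
a_j(e,f)=\Psi\bigl(\{b_j(e,f'):f'\supset e,\ f'\ne f\}\bigr),\qquad
b_{j+1}(e,f)=\{a_j(e',f),a_j(e'',f)\},
\]
where braces denote multisets. The {\bf out-type} of the flag is $a=a_\ell(e,f)$, its {\bf in-type} is $b=b_\ell(e,f)$, and its {\bf type} is $\theta=(a,b)$. Let $\cA$ and $\cB$ be the finite sets of out-types and in-types which occur in some complex.
\end{df}

By induction, $a_{j+1}$ determines $a_j$. So there is a symmetric map $\Phi:\cA^2\to\cB$ such that the in-type of a flag is $\Phi$ of the out-types of the other two flags of its face. Every triple of out-types occurs at a face of some complex, and every multiset of in-types occurs at an edge of some complex: attach suitable finite trees, using new vertices.

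In the Poisson tree, let $\omega$ be the law of the in-type of a flag at the root. Let $\alpha$ be the law of $\Psi$ applied to the multiset of all in-types at the root. Both laws have full support. The numbers of flags of the various in-types at the root are independent Poisson variables. Consequently
\begin{equation}\label{mecke}
\Ex\,\#\{\text{flags of type $(a,b)$ at the root}\}=c\,\alpha(a)\,\omega(b).
\end{equation}

\begin{lemma}[Types carry a large fractional matching]\label{match}
For every $\epsilon>0$ there are $\Delta$, $\ell$ and $m:\cA\times\cB\to[0,1]$ with the following properties.
\\
{\rm (a)} In every complex, the sum of $m(\theta)$ over the flags at any one edge, or at any one face, is at most $1$.
\\
{\rm (b)} $\sum_{a,b}c\,\alpha(a)\omega(b)\,m(a,b)\ge1-B-\epsilon$.
\end{lemma}

\begin{proof}
Given a complex $X$, delete from its incidence graph the nodes $e$ with $\deg(e)>\Delta$. For weights $h\in[0,1]$ on the remaining flags, let $L_v$ be the total weight at the node $v$, and consider
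\[
F(h)=\sum_{(e,f)}h(e,f)-\frac K2\sum_v(L_v-1)_+^2 .
\]
This function is concave, its gradient is $2K\Delta$-Lipschitz, and its maximum is at least $\nu(X)-\#\{e:\deg(e)>\Delta\}$. Run $T$ steps of projected gradient ascent from $0$, with step size $1/(2K\Delta)$. By the standard convergence estimate \cite[Theorem 10.21]{Beck}, the output $h$ satisfies $F(h)\ge\max F-3K\Delta|X|/T$.

Put $m(e,f)=h(e,f)/\max\{1,L_e,L_f\}$, and put $m=0$ on the deleted flags. Then (a) holds. The rescaling lowers the total weight by at most
\[
\sum_v(L_v-1)_+\le\frac K2\sum_v(L_v-1)_+^2+\frac{N+|X|}{2K}.
\]
Hence
\begin{equation}\label{msum}
\sum_{(e,f)}m(e,f)\ge\nu(X)-\#\{e:\deg(e)>\Delta\}-\frac{3K\Delta|X|}T-\frac{N+|X|}{2K}.
\end{equation}
Each step updates a flag by one fixed rule from its own weight and the weights of the adjacent flags. Thus $m(e,f)$ depends only on a ball of radius $T+2$ around the flag in the universal cover of the pruned graph. For large $\ell$, this ball is determined by the type.

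Now take $X=Y$. The real boundary matrix has rank $N-(n-1)-\dim H_1(Y;{\mathbb R})$, and a nonzero minor yields a matching. So $\Ex\nu(Y)\ge(1-B-o(1))N$ by \eqref{LP}. Take expectations in \eqref{msum}, divide by $N$, and use \eqref{mecke}. Choosing $\Delta$ and $K$ large, and then $T$ large, gives (b).
\end{proof}

\begin{lemma}[Sampled vertices decouple a triangle]\label{pin}
For each edge $e$, let $s_e$ be a discrete random variable, and let $D_e$ be a vector-valued function of $s_e$ with $\Ex\|D_e\|_2^2\le K$. For $S\subset[n]$, let $\cF_S$ be generated by the $s_e$ with $e\cap S\ne\emptyset$. For every integer $M\ge1$ there is $S$ with $|S|<M$ such that
\[
\frac1{nN}\sum_{e=xy}\ \sum_{z\notin e}\Ex\bigl\|\Ex[D_e\mid\cF_S,s_{xz},s_{yz}]-\Ex[D_e\mid\cF_S]\bigr\|_2^2\le\frac KM .
\]
\end{lemma}

\begin{proof}
Put $V(S)=N^{-1}\sum_e\Ex\|\Ex[D_e\mid\cF_S]\|_2^2\in[0,K]$. Let $z_1,\dots,z_M$ be independent uniform vertices. The expected increments of $V(\{z_1,\dots,z_j\})$ sum to at most $K$. Hence some set $S$ with $|S|<M$ satisfies
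\[
\frac1n\sum_z\bigl(V(S\cup\{z\})-V(S)\bigr)\le\frac KM .
\]
The $\sigma$-field generated by $\cF_S,s_{xz},s_{yz}$ lies between $\cF_S$ and $\cF_{S\cup\{z\}}$. The claim follows from Pythagoras' theorem.
\end{proof}

\begin{lemma}[Entropy of a perfect matching]\label{luria}
Let $\cM$ be a random perfect matching of a $3$-uniform hypergraph on $V$ whose triples $\tau$ have weights $w(\tau)>0$. Let $R_v$ be the total weight of the triples which contain $v$ and meet at most two members of $\cM$. Then for $\zeta>0$,
\[
H(\cM)+\Ex\sum_{\tau\in\cM}\log w(\tau)\le\sum_\tau w(\tau)-(1-\rho(\zeta))|V|+\frac1\zeta\,\Ex\sum_vR_v ,
\]
where $\rho(\zeta)=\int_0^1u^2\log(1+\zeta u^{-6})\,du$ tends to $0$ with $\zeta$.
\end{lemma}

\begin{proof}
Give the vertices independent uniform times in $[0,1]$, and process them in decreasing order of time. When $v$ is reached and is still uncovered, reveal its triple $\tau_v\in\cM$. Let $A_v$ be the total weight of the triples through $v$ which are entirely uncovered at that moment. Compare the conditional law of $\tau_v$ with the law proportional to $w$ on these triples. The chain rule and Gibbs' inequality give
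\[
H(\cM)+\Ex\sum_{\tau\in\cM}\log w(\tau)\le\sum_v\Ex\bigl[{\bf 1}\{v\text{ is first in }\tau_v\}\log A_v\bigr].
\]
Fix $\cM$ and the time $u$ of $v$. Then $v$ is first in $\tau_v$ with probability $u^2$. Given this, a triple through $v$ which meets three members of $\cM$ is uncovered with probability $u^6$. So the conditional mean of $A_v$ is at most $u^6W_v+R_v$, where $W_v=\sum_{\tau\ni v}w(\tau)$. By Jensen's inequality, the conditional mean of $\log A_v$ is at most
\[
\log(u^6W_v+R_v)\le\log(u^6+\zeta)+W_v+R_v/\zeta-1 .
\]
Multiply by $u^2$, integrate, and sum over $v$. The result follows from $\int_0^1u^2\log(u^6)\,du=-2/3$ and $\sum_vW_v=3\sum_\tau w(\tau)$.
\end{proof}

\subsection{The entropy estimate}
Fix $\epsilon,\zeta>0$ and $0<\eta\le1/2$, and take $\Delta,\ell,m$ from Lemma \ref{match}. Implied constants may depend on these choices and on the sequence $X$, but not on $G$, $\beta$ or $\sigma$.

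\medskip
$\bullet$ {\bf [The states and the sample]}
Let $d_e(b)$ be the number of flags of in-type $b$ at $e$. The {\bf state} of $e$ is
\[
s_e=\bigl(\sigma_e,(d_e(b))_{b\in\cB}\bigr),
\]
and $s=(s_e)_e$. The vector $d_e$ determines the full type of each flag at $e$, by means of $\Psi$. Let $D_e(\theta)$ be the number of flags of type $\theta$ at $e$, and put $D_e(\theta,g)=D_e(\theta){\bf 1}\{\sigma_e=g\}$.

The vector $(D_e(\theta,g))_{\theta,g}$ has norm at most $\deg(e)$. Apply Lemma \ref{pin} to it with $M=\lceil\sqrt n\rceil$, and write $\cF=\cF_S$. By (P2), $H(s_e)\le\log q+O(1)$. Hence the states which generate $\cF$ have total entropy $O(n^{3/2}\log n)=o(N)$.

Define the $\cF$-measurable quantities
\[
\lambda_e(\theta,g)=\Ex[D_e(\theta,g)\mid\cF],\qquad
\lambda_e(\theta)=\sum_g\lambda_e(\theta,g),\qquad
\kappa_e(g\mid\theta)=(1-\eta)\frac{\lambda_e(\theta,g)}{\lambda_e(\theta)}+\frac\eta q ,
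\]
with $\kappa_e(g\mid\theta)=1/q$ if $\lambda_e(\theta)=0$. Then $\kappa_e(\cdot\mid\theta)$ is a probability distribution on $G$, and
\begin{equation}\label{kappa}
\kappa_e(g\mid\theta)\ge\frac\eta q,\qquad
\frac{\lambda_e(\theta,g)}{\kappa_e(g\mid\theta)}\le\frac{\lambda_e(\theta)}{1-\eta}.
\end{equation}
The following two sums will appear twice, with opposite signs:
\[
\Lambda=\sum_{e,b}\log\bigl(d_e(b)!\bigr),\qquad
\Gamma=\sum_{(e,f)}\Bigl(\log\bigl(c\,\omega(b)\bigr)+m(\theta)\log\kappa_e(\sigma_e\mid\theta)\Bigr).
\]
In $\Gamma$, the pair $\theta=(a,b)$ is the type of the flag $(e,f)$.

\medskip
$\bullet$ {\bf [Describing the states]}
For a vector $d=(d(b))_{b\in\cB}$, let $\theta_1,\dots,\theta_r$ be the flag types which it determines. Put $m(d)=\sum_im(\theta_i)$, which is at most $1$ by Lemma \ref{match}(a). Define
\[
Q_e(g,d)=\prod_b\frac{e^{-c\omega(b)}(c\omega(b))^{d(b)}}{d(b)!}\ \cdot\ q^{-(1-m(d))}\prod_{i=1}^r\kappa_e(g\mid\theta_i)^{m(\theta_i)} .
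\]
The part after the dot is a weighted geometric mean of probability distributions on $G$, so its sum over $g$ is at most $1$. Thus $Q_e$ has total mass at most $1$, and $H(s_e\mid\cF)\le-\Ex\log Q_e(s_e)$.

By (P2), (P3), \eqref{mecke} and Lemma \ref{match}(b), we have $\Ex\sum_em(d_e)\ge(1-B-\epsilon-o(1))N$. Summing over $e$ and adding the entropy of $\cF$, we obtain
\begin{equation}\label{stepA}
H(s)\le cN+(B+\epsilon+o(1))N\log q+\Ex\Lambda-\Ex\Gamma .
\end{equation}

\medskip
$\bullet$ {\bf [Describing the faces]}
Given $s$, place $d_e(b)$ labelled {\bf slots} of in-type $b$ on each edge $e$. Each slot has a type determined by $s_e$, and there are $3|X|$ slots in all. Three slots on the three edges $e_1,e_2,e_3$ of a triangle of $K_n$ form an {\bf admissible triple} if their types $\theta_i=(a_i,b_i)$ satisfy
\begin{equation}\label{adm}
b_1=\Phi(a_2,a_3),\qquad b_2=\Phi(a_1,a_3),\qquad b_3=\Phi(a_1,a_2).
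\end{equation}
In that case $\sum_im(\theta_i)\le1$ by Lemma \ref{match}(a). Give the triple the weight
\[
w(\tau)=\frac cn\,\psi(\sigma_{e_1},\sigma_{e_2},\sigma_{e_3})\prod_{i=1}^3\frac{\kappa_{e_i}(\sigma_{e_i}\mid\theta_i)^{-m(\theta_i)}}{c\,\omega(b_i)},
\]
where $\psi=1$ if the triangle is flat and $\psi=e^{-\beta}$ otherwise. Discard triples of weight zero. The weights are functions of $s$, and they are $O(q/n)$ by \eqref{kappa}. Let $W$ be their sum.

For each $e$ and $b$, assign the flags of in-type $b$ at $e$ to the corresponding slots by a uniform random bijection. The faces of $X$ then form a perfect matching $\cM$ of the slots by admissible triples. It determines $X$, and
\[
H(\cM\mid s)=H(X\mid s)+\Ex\Lambda,\qquad
-\sum_{\tau\in\cM}\log w(\tau)=|X|\log(n/c)+\beta U+\Gamma .
\]

We apply Lemma \ref{luria} conditionally on $s$. If an admissible triple has two slots in one member of $\cM$, then its triangle is a face of $X$. So at most $d_{\max}^3$ triples contribute to each $R_v$, where $d_{\max}=\max_e\deg(e)$. There are at most $Nd_{\max}$ slots, and (P2) gives
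\[
\Ex d_{\max}^4\le\Bigl(\sum_e\Ex\deg(e)^{16}\Bigr)^{1/4}=O(\sqrt n).
\]
Therefore $\Ex\sum_vR_v=O(Nq/\sqrt n)=o(N)$. Using (P1), we conclude that
\begin{equation}\label{stepB}
H(X\mid s)\le\mu\log(n/c)+\beta\,\Ex U+\Ex\Gamma-\Ex\Lambda+\Ex W-3(1-\rho(\zeta))\mu+o(N).
\end{equation}

\medskip
$\bullet$ {\bf [Bounding the total weight]}
We claim that
\begin{equation}\label{stepC}
\Ex W\le\chi\mu+o(N),\qquad\text{where }\chi=\frac{1+qe^{-\beta}}{1-\eta}\le4 .
\end{equation}
Fix $(a_1,a_2,a_3)\in\cA^3$, define the $b_i$ by \eqref{adm}, and put $\theta_i=(a_i,b_i)$ and $m_i=m(\theta_i)$. For a triangle with edges $e_1,e_2,e_3$, abbreviate
\[
D_i(g)=D_{e_i}(\theta_i,g),\qquad D_i=D_{e_i}(\theta_i),\qquad \kappa_i(g)=\kappa_{e_i}(g\mid\theta_i).
\]
This triangle and these types contribute $\frac cn\,I\big/\prod_ic\,\omega(b_i)$ to $W$, where
\[
I=\sum_{g_1,g_2,g_3}\psi(g_1,g_2,g_3)\prod_{i=1}^3D_i(g_i)\,\kappa_i(g_i)^{-m_i}.
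\]
Put $m_0=1-m_1-m_2-m_3\ge0$. The weighted AM--GM inequality gives
\[
\prod_i\kappa_i(g_i)^{-m_i}\le m_0+\sum_i\frac{m_i}{\kappa_i(g_i)}.
\]
Since $\psi\le1$, it follows that $I\le m_0D_1D_2D_3+\sum_im_iI_i$, where
\[
I_i=\sum_{g_1,g_2,g_3}\psi(g_1,g_2,g_3)\,\frac{D_1(g_1)D_2(g_2)D_3(g_3)}{\kappa_i(g_i)} .
\]

Consider $I_1$; the other two terms are treated in the same way. The coefficient of $D_1(g_1)$ is determined by $\cF,s_{e_2},s_{e_3}$, and is at most $(q/\eta)\deg(e_2)\deg(e_3)$. Replace $D_1(g_1)$ by $\lambda_{e_1}(\theta_1,g_1)$. By Cauchy--Schwarz, (P2) and Lemma \ref{pin}, this changes $\Ex I_1$, on average over triangles, by
\[
O(q^{3/2}M^{-1/2})=O(n^{3/14-1/4})=o(1).
\]
Given $g_2$ and $g_3$, exactly one value of $g_1$ makes the triangle flat. Hence $\sum_{g_1}\psi\le1+qe^{-\beta}$. By \eqref{kappa}, the modified sum is therefore at most $\chi\,\lambda_{e_1}(\theta_1)D_2D_3$. A second use of Lemma \ref{pin} replaces $\lambda_{e_1}(\theta_1)$ by $D_1$, with average error $O(q^{1/2}M^{-1/2})=o(1)$.

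So, on average over triangles, $\Ex I\le\chi\,\Ex[D_1D_2D_3]+o(1)$. By (P2), (P3) and \eqref{mecke}, the average of $\Ex[D_1D_2D_3]$ tends to $\prod_ic\,\alpha(a_i)\omega(b_i)$. Summing over triangles and out-types gives
\[
\Ex W\le\frac cn\binom n3\Bigl(\chi\sum_{a_1,a_2,a_3}\alpha(a_1)\alpha(a_2)\alpha(a_3)+o(1)\Bigr),
\]
which is \eqref{stepC}.

\medskip
$\bullet$ {\bf [Adding the estimates]}
The pairs $(X,\sigma)$ and $(X,s)$ determine each other, so $H(X,\sigma)=H(s)+H(X\mid s)$. Add \eqref{stepA} and \eqref{stepB}. The terms $\Lambda$ and $\Gamma$ cancel, and $cN=3\mu+o(N)$. Also $\chi\le1+qe^{-\beta}+4\eta$. With \eqref{stepC} and \eqref{HY}, we get
\[
H(X,\sigma)-\beta\,\Ex U\le H(Y)+(B+\epsilon+o(1))N\log q+\mu\bigl(qe^{-\beta}+4\eta+3\rho(\zeta)\bigr).
\]
Finally, $\mu\le cN/3$ and $\log q\ge\log2$, while $\epsilon,\eta,\zeta$ are arbitrarily small. This proves Theorem \ref{main}. \qed

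\section{Lower Bounds and Proof of Theorem \ref{count}}

For a set $S$ of edges, let $R(S)$ be the set of faces containing an edge of $S$. The {\bf deficiency} of $X$ is $\defi(X)=\max_S(|S|-|R(S)|)$. The first lemma below is the collapsing argument of \cite{AL15}, which needs no commutativity.

\begin{lemma}[Collapsing]\label{peel}
For every $\epsilon>0$, w.h.p.\ $Z(Y,G)\ge|G|^{(f(c)-\epsilon)N}$ for all finite $G$, and $\defi(Y)\ge(B-\epsilon)N$.
\end{lemma}

\begin{proof}
In each round, call an edge \emph{free} if it lies in at most one remaining face, and delete all faces containing a free edge. Let $S$ be the set of edges which are free in round $k$. The faces deleted in the first $k$ rounds are exactly those of $R(S)$. Each of them selects an edge which was free when it was deleted, and the selected edges are distinct members of $S$.

Put $\sigma_e=1$ outside $S$, and choose $\sigma_e$ arbitrarily on the unselected edges of $S$. Go through the deleted faces in reverse order, choosing the value on the selected edge so that the face is flat. A selected edge lies in no other face deleted in the same or a later round. So every face ends up flat, and $Z(Y,G)\ge|G|^{|S|-|R(S)|}$.

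Put $t_0=0$ and $t_j=e^{-c(1-t_{j-1})^2}$. In the Poisson tree, $t_j$ is the probability that all child faces of an edge are deleted in the first $j-1$ rounds through their own child edges. Thus an edge lies in $S$ with limiting probability $t_k\bigl(1+c(1-t_{k-1})^2\bigr)$, and a face lies in $R(S)$ with limiting probability $1-(1-t_k)^3$. Both counts are sums of local statistics with bounded moments. Two random edges have asymptotically independent neighbourhoods, so both counts have variance $o(N^2)$. Since $t_k\to t$, for large $k$ we have $|S|-|R(S)|\ge(f(c)-\epsilon)N$ w.h.p.

For the deficiency, use this set $S$, and also the set of all edges, which gives $N-|Y|=(1-c/3+o(1))N$ w.h.p.
\end{proof}

\begin{lemma}[Abelian kernels]\label{split}
Let $G=A\rtimes Q$ be finite, with $A$ abelian. Every $Q$-cochain which is flat on all faces of $X$ has at least $|A|^{\defi(X)}$ lifts to $G$ with the same property.
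\end{lemma}

\begin{proof}
Let $\varphi$ be the $Q$-cochain. A lift $(u_e,\varphi_e)$ is flat on the face $x<y<z$ exactly when $u_{xy}+\varphi_{xy}\cdot u_{yz}=u_{xz}$. Take $S$ attaining the deficiency, and put $u_e=0$ outside $S$. The remaining conditions define the kernel of a homomorphism $A^S\to A^{R(S)}$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{count}:} [Tools: Theorem \ref{main}, Lemmas \ref{peel} and \ref{split}]
By \eqref{gauge}, we may work with $Z$ in place of $|\Hom|$. We may also assume $q=|G|\ge2$.

\medskip
$\bullet$ {\bf [Part (i)]}
Choose $\beta_0>0$ with $ce^{-\beta_0}\le(\epsilon/4)\log2$, and put $\beta=\log q+\beta_0\le(1+2\beta_0)\log q$. Corollary \ref{free} gives
\[
\Ex\log Z_\beta(Y,G)\le(B+\epsilon/4+o(1))N\log q .
\]
Expose the triangles one at a time. Each changes $\log Z_\beta$ by at most $\beta$. So the Doob martingale has increments at most $\beta$ and total conditional variance at most $\mu\beta^2$. By Freedman's inequality \cite{Fr}, $\log Z_\beta$ exceeds its mean by $(\epsilon/4)N\log q$ with probability at most $e^{-c'N}$, where $c'=c'(c,\epsilon)>0$.

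There are at most $q^{q^2}$ groups of order $q$, hence $e^{o(n)}$ groups of order at most $n^{1/7}$. So w.h.p.\ $\log Z_\beta(Y,G)\le(B+3\epsilon/4)N\log q$ for all of them. If $Y'$ lacks at most $\delta N$ faces of $Y$, then $Z(Y',G)\le e^{\beta\delta N}Z_\beta(Y,G)$. It suffices to take $\delta=\epsilon/(4+8\beta_0)$.

\medskip
$\bullet$ {\bf [Part (ii)]}
If $c\notin[\gamma,c^*)$, then $B=f(c)$ and Lemma \ref{peel} applies. For repeated split extensions, Lemma \ref{split} and induction give $Z(Y,G)\ge q^{\defi(Y)}$, and Lemma \ref{peel} bounds $\defi(Y)$.

\medskip
$\bullet$ {\bf [Part (iii)]}
By (ii), we may assume $\gamma\le c<c^*$, so that $B=1-c/3$. Let $(Y^*,\sigma)$ be the planted pair of Example \ref{planted}. Each triangle is flat with probability $1/q$, so
\begin{align}
H(Y^*,\sigma)&=N\log q+\mu\log\frac n{qc}+\mu+O(n)\notag\\
&=H(Y)+BN\log q+O(n).\label{one}
\end{align}
Given $Y^*$, let $\sigma'$ be a conditionally independent copy of $\sigma$. Then $(\sigma,\sigma')$ is a $G\times G$-cochain which is flat on every face of $Y^*$. Theorem \ref{main}, with $\beta=\infty$, gives
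\[
H(Y^*,\sigma,\sigma')\le H(Y)+(2B+o(1))N\log q .
\]
Since $H(Y^*)=2H(Y^*,\sigma)-H(Y^*,\sigma,\sigma')$, we obtain $H(Y^*)\ge H(Y)-o(N)$.

The logarithm of the probability that $Y$ equals a given complex $X$ is an affine function of $|X|$, and $\Ex|Y^*|=\Ex|Y|$. So the relative entropy $\mathcal D$ of the law of $Y^*$ with respect to that of $Y$ equals $H(Y)-H(Y^*)$. Therefore $0\le\mathcal D=o(N)$. By \eqref{one},
\begin{equation}\label{many}
\Ex\log Z(Y^*,G)\ge H(\sigma\mid Y^*)\ge(B-o(1))N\log q .
\end{equation}

We now couple $Y^*$ and $Y$ triangle by triangle, as in \cite{Mar}. Put $p_0=c/n$, and let $p_i$ be the conditional probability that the $i$th triangle is in $Y^*$, given the earlier ones. Couple each step optimally with a Bernoulli$(p_0)$ variable. The relative entropy of Bernoulli$(p_i)$ with respect to Bernoulli$(p_0)$ is at least $(p_i-p_0)^2/(2(p_i+p_0))$. By the chain rule and Cauchy--Schwarz,
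\[
\Ex|Y\,\triangle\,Y^*|=\sum_i\Ex|p_i-p_0|\le\sqrt{4\mu\mathcal D}=o(N).
\]

Put $Y'=Y\cap Y^*$ and $\xi=\log Z(Y',G)/(N\log q)\in[0,1]$. W.h.p.\ $Y'$ lacks only $o(N)$ faces of $Y$. By (i), for every $\epsilon'>0$ we have $\xi\le B+\epsilon'$ w.h.p. On the other hand, $Z(Y',G)\ge Z(Y^*,G)$, so $\Ex\xi\ge B-o(1)$ by \eqref{many}. Hence $\xi\to B$ in probability. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{covers}:} [Tool: Theorem \ref{count}(i)]
Label the sheets over each vertex. A $k$-sheeted cover $\widetilde Y$ is then given by an $S_k$-cochain $\varphi$ which is flat on all faces. The $1$-cocycles of $\widetilde Y$ over ${\mathbb F}_p$ are exactly the flat lifts of $\varphi$ to ${\mathbb F}_p^k\rtimes S_k$. Their space has dimension $r=\dim H_1(\widetilde Y;{\mathbb F}_p)+O(kn)$.

Let $\epsilon'>0$. By Lemmas \ref{peel} and \ref{split}, w.h.p.\ every cover has $r\ge k(B-\epsilon')N$.

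For the upper bound, put $j=\lceil(1+\log k)/\epsilon'\rceil$ and $G=({\mathbb F}_p^k)^j\rtimes S_k$. If $\delta$ is small and $k\le\delta\log n/\log\log n$, then $|G|=p^{jk}k!\le n^{1/7}$. The single cochain $\varphi$ has $p^{jr}$ flat lifts to $G$. Theorem \ref{count}(i) and \eqref{gauge} therefore give, w.h.p.\ for all $k$ and $\varphi$,
\[
r\le\bigl((B+\epsilon')N+n\bigr)\Bigl(k+\frac{\log k!}{j\log p}\Bigr)\le\bigl((B+\epsilon')N+n\bigr)(1+2\epsilon')k .
\]
Taking $\epsilon'$ small completes the proof. \qed

\section{Remarks}

Theorem \ref{count} also gives the subgroup growth of $\pi_1(Y)$ at each fixed index.

\begin{prop}
Fix $k\ge2$ and $c\notin[\gamma,c^*)$. W.h.p.\ the group $\pi_1(Y)$ has $(k!)^{(B(c)+o(1))N}$ subgroups of index $k$.
\end{prop}

\begin{proof}
The number of such subgroups is the number of transitive homomorphisms to $S_k$, divided by $(k-1)!$. An intransitive homomorphism has its image in one of at most $2^k$ subgroups of order at most $(k-1)!$. The edges lying in no face show that $B(c)\ge e^{-c}>0$. So, by Theorem \ref{count}(i) and (ii), the intransitive homomorphisms form a vanishing proportion of all homomorphisms to $S_k$.
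\end{proof}

Associativity was never used in the proof of Theorem \ref{main}. We needed only that any two values on a flat triangle determine the third. The theorem therefore remains true if each triangle of $K_n$ carries its own Latin square of order $q$, fixed in advance. These are the uniquely extendible constraints of Connamacher and Molloy \cite{CM}.

One case remains open. For $\gamma\le c<c^*$ and a group such as $A_5$, we do not know whether the deletions in Theorem \ref{count}(iii) can be avoided. Our comparison with the planted complex controls relative entropy only up to $o(n^2)$, which does not rule out a few faces destroying most solutions. We have also made no attempt to optimize the exponent $1/7$.

\end{document}
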